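\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dLip}{d_{\mathrm{Lip}}}

\title[An elementary pair at Lipschitz distance one]
{An elementary construction of nonisomorphic Banach spaces
at Lipschitz distance one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Tanaka's theorem that two nonisomorphic
separable real Banach spaces can have Lipschitz distance one.
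Lipschitz-free spaces are replaced by spaces of continuous functions
on countable compact sets. Apart from basic functional analysis, the
proof uses only Schauder's fixed-point theorem and the fact that such
function spaces do not contain $\ell_3$. Our two spaces have separable
duals, and exactly one of them contains $\ell_3(c_0)$.
\end{abstract}
\maketitle

\section{Introduction}

How much of the linear structure of a Banach space can be recovered
from its metric is a basic question of nonlinear functional analysis;
see \cite{BL,GLZ}. Some spaces, such as $c_0$, are determined up to
isomorphism by their Lipschitz structure \cite{GKL}. Nonseparable
spaces that are not so determined were found by Aharoni and
Lindenstrauss \cite{AL} and by Godefroy and Kalton \cite{GK}.
The first separable examples appeared in OpenAI's preprint \cite{OAI1}.
A second preprint \cite{OAI2} gives a separable space $Z$ that does not
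contain $c_0$ and is Lipschitz homeomorphic to $Z\oplus c_0$.

For Banach spaces $U$ and $V$, put
\[
 \dLip(U,V)=\inf_f\Lip(f)\Lip(f^{-1}),
\]
where $f$ runs over the bi-Lipschitz bijections from $U$ onto $V$.
Tanaka \cite[Theorem~1.1]{Tanaka} showed that this distance can equal
one for a nonisomorphic separable pair. We prove his theorem in the
following form.

\begin{theorem}\label{thm:main}
There are real Banach spaces $\X$ and $\Y$ with separable duals such
that $\X$ contains an isometric copy of $\ell_3(c_0)$, while $\Y$
contains no isomorphic copy of it, and such that for each $\eps>0$ some
bijection $f_\eps:\X\to\Y$ satisfies $f_\eps(0)=0$ and
\[
 \max\{\Lip(f_\eps),\Lip(f_\eps^{-1})\}\le1+\eps.
\]
In particular, $\X$ and $\Y$ are separable and nonisomorphic, and
$\dLip(\X,\Y)=1$.
\end{theorem}

The separability of the duals is an additional conclusion: both spaces
in \cite{Tanaka} contain $\ell_1$.

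The proof in \cite{Tanaka}, like that in \cite{OAI1}, lifts the
nonlinear part of a map between Hilbert spaces to a Lipschitz-free
space. It depends on compact reduction \cite{ANPP} and on the weak
sequential completeness of the free space over $\ell_2$ \cite{KP,ANPP}.
The construction in \cite{OAI2} instead excludes $c_0$ by means of a
hierarchy of test functions, and it works with a fixed distortion bound.
Our main simplification is to let the auxiliary space contain $c_0$.
We take it to be $C(K)$ for a countable compact set $K$ of Lipschitz
functions. The required property of $K$ follows from two elementary
operations, a truncation and a change of variable on the real line.
The second of these replaces the analysis of exceptional points and
shrinking balls in \cite{OAI1,Tanaka}. There are two further savings.
A renorming of a $c_0$-sum makes shifts almost isometric, so the metric
estimates can be made one block at a time, with directions given by a
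single formula. Also, the final spaces are assembled so that no
argument about complemented subspaces is needed.

Much of the framework is borrowed. From \cite{OAI1} we take the shift
along directions that depend on the point, the local orthogonality of
those directions, the triangular change of variables (which has
antecedents in \cite{AL,GK}), and the graph-space obstruction that
selects one vector from each block. Rows of blocks in a $c_0$-sum,
local radii with logarithmic cutoffs, the homogeneous form of the
shift, surjectivity by a regularized fixed-point problem, and norms
built from selected test functions all occur in \cite{OAI2}.
The intermediate spaces $Z_k$ follow \cite[Section~3]{Tanaka}.
Constructing the inverse shift first is the approach of
\cite[Section~8]{Tanaka}, and the two-point comparison that we use
appears both there and in \cite{OAI2}. Our truncation is in the spirit
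of \cite[Lemma~4.5]{Kalton}. No result of these papers is assumed.

Section~\ref{sec:prelim} collects the tools.
Sections~\ref{sec:three} and~\ref{sec:linear} derive
Theorem~\ref{thm:main} from three conditions on a sequence of spaces.
Section~\ref{sec:reduction} obtains these conditions from a criterion
on test functions and one quantitative construction, which are proved
in Sections~\ref{sec:tests} and~\ref{sec:shift}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and two classical theorems}
Scalars are real, operators are bounded and linear, and $(e_i)$ denotes
a unit vector basis. We write $(\bigoplus_jW_j)_p$ and
$(\bigoplus_jW_j)_{c_0}$ for $\ell_p$-sums and $c_0$-sums. Having a
separable dual passes to subspaces, to countable $c_0$-sums, and to
countable $\ell_p$-sums with $1<p<\infty$. If $K$ is a countable compact
metric space, then $C(K)^*=\ell_1(K)$ is separable.

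\begin{theorem}[Pe\l czy\'nski--Semadeni \cite{PS}]\label{thm:PS}
If $K$ is a countable compact metric space, then every
infinite-dimensional closed subspace of $C(K)$ contains a copy of $c_0$.
In particular, $C(K)$ contains no copy of $\ell_3$.
\end{theorem}

\begin{theorem}[Schauder \cite{Schauder}]\label{thm:Schauder}
Every continuous self-map of a nonempty compact convex subset of a
Banach space has a fixed point.
\end{theorem}

\subsection{Lipschitz estimates}
For a nonzero vector $y$, write $\bar y=y/\norm y$. We use the familiar
inequality
\begin{equation}\label{eq:normalize}
 \max\{\norm y,\norm z\}\,\norm{\bar y-\bar z}\le2\norm{y-z}.
\end{equation}

\begin{lemma}\label{lem:glue}
Let $B$ be a convex subset of a normed space, let $p:B\to\R$ be
continuous, and cut $\R$ into closed intervals at finitely many points.
If $F:B\to\R$ is $1$-Lipschitz on $p^{-1}(I)$ for each of these
intervals $I$, then $F$ is $1$-Lipschitz.
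\end{lemma}
\begin{proof}
Given $y,z\in B$, choose successive points of the segment $[y,z]$ at
which $p$ takes, in order, the cut values between $p(y)$ and $p(z)$.
The endpoints of each resulting piece lie in a common set $p^{-1}(I)$.
Add the estimates for the pieces.
\end{proof}

\subsection{Tail estimates in \texorpdfstring{$\ell_p$}{lp}-sums}
Let $R_m$ be the projection that deletes the first $m$ coordinates of a
direct sum. The next lemma is the usual gliding-hump argument behind
Pitt's theorem.

\begin{lemma}\label{lem:tail}
Let $1\le p<\infty$, and let $U$ be $c_0$ or $\ell_q$ with
$p<q<\infty$. Every operator $T:U\to(\bigoplus_jW_j)_p$ satisfies
$\norm{R_mT}\to0$.
\end{lemma}
\begin{proof}
Suppose that the nonincreasing sequence $\norm{R_mT}$ has limit greater
than $\alpha>0$. On each finite-dimensional subspace, $R_mT$ tends to
zero in norm. We can therefore choose recursively disjointly and
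finitely supported vectors $x_i$ in the unit ball of $U$, and
projections $P_i$ onto disjoint finite sets of coordinates, with
$\norm{P_iTx_i}>\alpha$. Averaging over signs and using convexity gives
\[
 \mathbb E\Bigl\|T\sum_{i\le N}\pm x_i\Bigr\|^p
 \ge\sum_{l\le N}\mathbb E\Bigl\|P_lT\sum_{i\le N}\pm x_i\Bigr\|^p
 \ge\sum_{l\le N}\norm{P_lTx_l}^p>N\alpha^p.
\]
The left side is at most $\norm T^pN^{p/q}$, or $\norm T^p$ if $U=c_0$.
This is impossible for large $N$.
\end{proof}

\section{Reduction to three conditions}\label{sec:three}

Suppose that the following data are given for each $j\ge1$:
\begin{itemize}[leftmargin=2em]
\item a Banach space $M_j=E_j\oplus V_j$ with separable dual, where both
projections are contractive and $V_j$ is isometric to $c_0$;
\item a space $W_j=C(K_j)$, with $K_j$ a countable compact metric space,
and a closed subspace $A_j\subset E_j\oplus W_j$;
\item a bijection $\Phi_j:E_j\to M_j$ and a map $\tau_j:E_j\to W_j$,
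both sending $0$ to $0$.
\end{itemize}
Inside $M_j\oplus W_j$, form the closed subspace $X_j=A_j+V_j$.
We impose three conditions.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3.5em,itemsep=3pt]
\item\label{H1} $\Lip(\tau_j)\le2^{-j}$, and for $y,z\in E_j$,
\[
 (1-2^{-j})\norm{y-z}\le\norm{\Phi_j(y)-\Phi_j(z)}
 \le(1+2^{-j})\norm{y-z}.
\]
\item\label{H2} $(\Phi_j(y)-y,\tau_j(y))\in X_j$ for every $y\in E_j$.
\item\label{H3} For every operator $T:c_0\to A_j$, the $E_j$-component
of $Te_i$ tends to zero in norm as $i\to\infty$.
\end{enumerate}

For $k\in\N\cup\{\infty\}$, let $Z_k$ be the closed subspace of
\[
 \Bigl(\bigoplus_jM_j\Bigr)_3\oplus_1\Bigl(\bigoplus_jW_j\Bigr)_{c_0}
\]
consisting of the pairs $(x,w)$ with $(x_j,w_j)\in X_j$ for $j\le k$
and $(x_j,w_j)\in A_j$ for $j>k$. Fix a sequence $(k_l)$ in $\N$ that
takes each value infinitely often, and put
\begin{equation}\label{eq:spaces}
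 \Y=\Bigl(\bigoplus_lZ_{k_l}\Bigr)_2,\qquad \X=Z_\infty\oplus_2\Y.
\end{equation}
Both spaces have separable duals.

\begin{theorem}\label{thm:three}
Under \ref{H1}--\ref{H3}, the spaces \eqref{eq:spaces} have all the
properties stated in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}[Proof of the metric assertion]
The formula
\[
 \Psi_j(y,w)=(\Phi_j(y),w+\tau_j(y))
\]
defines a bijection of $E_j\oplus W_j$ onto $M_j\oplus W_j$.
By \ref{H2}, $\Psi_j(s)-s\in X_j$ for every $s$. Since
$X_j\cap(E_j\oplus W_j)=A_j$, it follows that $\Psi_j$ maps $A_j$ onto
$X_j$.

Fix $k\in\N$. Define $\Theta_k:Z_k\to Z_\infty$ to be the identity in
the coordinates $j\le k$ and $\Psi_j$ in the coordinates $j>k$.
By \ref{H1}, we have $\frac12\norm y\le\norm{\Phi_j(y)}\le2\norm y$ and
$\norm{\tau_j(y)}\le\norm y$. Hence $\Theta_k$ and its coordinatewise
inverse preserve the $\ell_3$ and $c_0$ conditions, and $\Theta_k$ is a
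bijection with $\Theta_k(0)=0$. For $s=(x,w)$ and $s'=(x',w')$ in $Z_k$,
applying $\Theta_k$ changes each of the two terms of
$\norm{s-s'}=\norm{x-x'}_3+\norm{w-w'}_\infty$ by at most
$2^{-k-1}\norm{x-x'}_3$. Thus
\[
 (1-2^{-k})\norm{s-s'}\le\norm{\Theta_k(s)-\Theta_k(s')}
 \le(1+2^{-k})\norm{s-s'}.
\]
The map $\Theta_k^{-1}\times I_\Y$ therefore carries $\X$ onto
$Z_k\oplus_2\Y$, and both it and its inverse have Lipschitz constant at
most $(1-2^{-k})^{-1}$. As $Z_k$ occurs infinitely often in $\Y$, the
space $Z_k\oplus_2\Y$ is linearly isometric to $\Y$. Taking $k$ large
gives $f_\eps$.
\end{proof}

\section{The subspace obstruction}\label{sec:linear}

\begin{proof}[Proof of the linear assertion of Theorem~\ref{thm:three}]
The space $Z_\infty$ contains $(\bigoplus_jV_j)_3$, which is isometric
to $\ell_3(c_0)$. We must exclude this space from $\Y$.

Let $k$ be finite. For $s=(x,w)\in Z_k$, write $x_j=y_j+v_j$ with
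$y_j\in E_j$ and $v_j\in V_j$. Then $(y_j,w_j)\in A_j$ for all $j$, and
$v_j=0$ for $j>k$. The maps $s\mapsto y$ and $s\mapsto(v,w)$ are
contractions into
\[
 G=\Bigl(\bigoplus_jE_j\Bigr)_3\quad\text{and}\quad
 N_k=\Bigl(\bigoplus_{j\le k}V_j\Bigr)_3\oplus_1
     \Bigl(\bigoplus_jW_j\Bigr)_{c_0},
\]
respectively. Applying them in each summand of $\Y$ gives contractions
$Q:\Y\to\ell_2(G)$ and $Q':\Y\to N:=(\bigoplus_lN_{k_l})_2$ such that
\begin{equation}\label{eq:split}
 \norm s\le\norm{Qs}+\norm{Q's}\qquad(s\in\Y).
\end{equation}

First, $\norm{QTe_i}\to0$ for every operator $T:c_0\to\Y$. Indeed,
Lemma~\ref{lem:tail}, applied to the sum over $l$ and then to the sum
over $j$, reduces the claim to a single coordinate $(l,j)$. There it is
\ref{H3}.

Second, $N$ contains no copy of $\ell_3$. Otherwise
Lemma~\ref{lem:tail} would give a copy in a finite sum of the spaces
$N_k$. Such a sum is isomorphic to a countable $c_0$-sum of spaces
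$C(K_j)$ and copies of $\R$. It thus embeds in $C(K)$, where $K$ is the
one-point compactification of a countable disjoint union of countable
compact metric spaces. This contradicts Theorem~\ref{thm:PS}.

Now suppose that an operator $T:\ell_3(c_0)\to\Y$ satisfies
$\norm{Tu}\ge2\norm u$ for all $u$. By the first observation, the $r$th
copy of $c_0$ contains a unit vector $t_r$ with
$\norm{QTt_r}\le2^{-r}$. The map $Ja=\sum_ra_rt_r$ is an isometry from
$\ell_3$ into $\ell_3(c_0)$, and $\norm{QTJ}\le1$. By \eqref{eq:split},
$\norm{Q'TJa}\ge\norm a$ for all $a\in\ell_3$. This contradicts the
second observation.
\end{proof}

\section{Reduction to one quantitative construction}\label{sec:reduction}

Let $(H_n)_{n\ge1}$ be nonzero finite-dimensional Hilbert spaces, with
$H_n=\R$ for odd $n$, and put $M=(\bigoplus_nH_n)_{c_0}$. From now on,
$\norm\cdot$ on $M$ is the supremum of the block norms. The
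normalization $\bar y$ and the Lipschitz constants refer to this norm
unless another is named. Let $E$ and $V$ be the subspaces supported on
the even and on the odd indices, and let $B$ be the closed unit ball of
$E$. For $y\in E$, put
\[
 \rho_n(y)=\norm{y_n}+\norm{y_{2n}}.
\]
Each $\rho_n$ is $2$-Lipschitz, and $\rho_n(y)\to0$ for every $y$.

Let $\LL$ be the set of $1$-Lipschitz functions $f:B\to\R$ that vanish
at $0$ and depend on only finitely many blocks. Its members satisfy
$|f|\le1$. We give $\LL$ the topology of pointwise convergence. It is
induced by the metric $\sum_i2^{-i}|f(z_i)-f'(z_i)|$, where $(z_i)$ is
a dense sequence in $B$.

Call a sequence of maps $D_n:B\to H_n$, indexed by the even integers
$n\ge2$, \emph{admissible} if it has the following properties.
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=3.5em,itemsep=3pt]
\item\label{D1} Each $D_n$ depends on finitely many blocks,
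$\Lip(D_n)\le5$, and $\norm{D_n(y)}\le\rho_n(y)$.
\item\label{D2} For every $f\in\LL$ and $r>0$ there is $\gamma>0$ such
that, for all sufficiently large $n$ and all $y,z\in B$,
\[
 \rho_n(y),\rho_n(z)\le\gamma\ \text{ and }\ |f(y)-f(z)|\ge r
 \quad\Longrightarrow\quad D_n(y)\perp D_n(z).
\]
\end{enumerate}
For a finitely supported signed measure $\mu$ on $B$ and a scalar- or
vector-valued map $F$ on $B$, write $\mu(F)=\int F\,d\mu$.

\begin{theorem}[Test functions]\label{thm:tests}
For every admissible sequence $(D_n)$ there is a nonempty countable
compact set $K\subset\LL$ with the following property. If $(\mu_i)$ is
a sequence of finitely supported signed measures on $B$ such that
\begin{equation}\label{eq:wuc}
 \sup_{f\in K}\sum_i|\mu_i(f)|<\infty,
\end{equation}
then $\norm{\mu_i(D_{n_i})}\to0$ for all even integers $n_i\to\infty$.
\end{theorem}

\begin{theorem}[The nonlinear shift]\label{thm:shift}
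Let $0<\eps<1$. For suitable spaces $H_n$ there are an admissible
sequence $(D_n)$, an equivalent norm $\norm\cdot_*\ge\norm\cdot$ on $M$,
and a bijection $\Phi:E\to M$ with $\Phi(0)=0$, such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=3em]
\item the projections onto $E$ and $V$ are contractive for
$\norm\cdot_*$, and $\norm v_*=\norm v$ for $v\in V$;
\item $(1-\eps)\norm{y-z}_*\le\norm{\Phi(y)-\Phi(z)}_*
\le(1+\eps)\norm{y-z}_*$ for $y,z\in E$;
\item $\Phi(y)_n-y_n=\norm y\,D_n(\bar y)$ for $y\ne0$ and even $n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from
Theorems~\ref{thm:tests} and~\ref{thm:shift}]
We construct the $j$th data of Section~\ref{sec:three}, omitting the
subscript $j$. Apply Theorem~\ref{thm:shift} with $\eps=2^{-j}$, take
$(M,\norm\cdot_*)$ as the space $M_j$, and let $K$ be given by
Theorem~\ref{thm:tests}. Define $\tau:E\to C(K)$ by $\tau(0)=0$ and
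\[
 \tau(y)(f)=\tfrac\eps3\norm y\,f(\bar y)\qquad(y\ne0,\ f\in K).
\]
Since $|f|\le1$ and $\Lip(f)\le1$, inequality \eqref{eq:normalize} gives
$\norm{\tau(y)-\tau(z)}\le\eps\norm{y-z}\le\eps\norm{y-z}_*$.
Together with (ii), this proves \ref{H1}.

By \ref{D1}, the blocks $D_n(y)$ form a vector $D(y)\in E$. Put
\[
 A=\overline{\operatorname{span}}\{(D(y),\tau(y)):y\in E,\ \norm y=1\}
 \subset E\oplus C(K).
\]
Then \ref{H2} follows from (iii) and the positive homogeneity of $\tau$.

To verify \ref{H3}, let $T:c_0\to A$ be an operator, and write
$Te_i=(x_i,w_i)$. Choose finitely supported signed measures $\mu_i$ on
the unit sphere of $E$ with
\[
 \norm{x_i-\mu_i(D)}+\norm{w_i-\mu_i(\tau)}\le2^{-i}.
\]
The functionals $e_i\mapsto w_i(f)$ on $c_0$ are uniformly bounded for
$f\in K$, so $\sup_{f\in K}\sum_i|w_i(f)|<\infty$. Since
$\mu_i(\tau)(f)=\frac\eps3\mu_i(f)$, condition \eqref{eq:wuc} holds.
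Suppose that $\norm{x_i}\ge\alpha>0$ along a subsequence, and choose
even $n_i$ with $\norm{(x_i)_{n_i}}\ge\alpha$ along it. The sequence
$(x_i)$ is weakly null and the blocks are finite-dimensional, so
$n_i\to\infty$. But $\norm{\mu_i(D_{n_i})}\ge\alpha-2^{-i}$, contrary to
Theorem~\ref{thm:tests}. Thus \ref{H3} holds, and
Theorem~\ref{thm:three} applies.
\end{proof}

\section{Local orthogonality and test functions}\label{sec:tests}

This section proves Theorem~\ref{thm:tests}. The index $n$ is always
even. The idea is to add a piece of $D_n$ to a given function in $\LL$
without raising its Lipschitz constant, after first altering that
function slightly. Repeating this $N$ times produces one function that
detects $N$ of the measures.

\subsection{Two perturbations}
For each $n$, fix a finite set $\Lambda_n$ of unit vectors of $H_n$ such
that $\norm u\le2\max_{b\in\Lambda_n}\ip ub$ for all $u\in H_n$.
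Put $\Delta=\{1/m:m\in\N\}$. For $\delta\in\Delta$ and $b\in\Lambda_n$,
define
\[
 \kappa_n^\delta=\min\{1,(2-\rho_n/\delta)^+\},\qquad
 G_n^\delta=\tfrac19\kappa_n^\delta D_n,
\]
\[
 g_{n,b}^\delta=\ip{G_n^\delta}b,\qquad
 h_{n,b}^\delta=\tfrac19(1-\kappa_n^\delta)\ip{D_n}b.
\]
If $\rho_n(y)\le\rho_n(z)$ and $\kappa_n^\delta(y)\ne\kappa_n^\delta(z)$,
then $\norm{D_n(y)}\le\rho_n(y)<2\delta$. As
$\Lip(\kappa_n^\delta)\le2/\delta$, both $\kappa_n^\delta D_n$ and
$(1-\kappa_n^\delta)D_n$ have Lipschitz constant at most $4+5=9$.
Hence $G_n^\delta$ is $1$-Lipschitz, and $g_{n,b}^\delta$ and
$h_{n,b}^\delta$ belong to $\LL$ and are bounded in modulus by $\rho_n$.
Moreover, $G_n^\delta=0$ where $\rho_n\ge2\delta$, and
$h_{n,b}^\delta=0$ where $\rho_n\le\delta$.

\begin{lemma}\label{lem:perturb}
Let $f\in\LL$, and let $U$ be a neighborhood of $f$ in $\LL$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
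\item Suppose that $\delta\in\Delta$ and $|f|\le\delta/2$. There is a
countable compact set $C\subset U$, consisting of functions bounded in
modulus by $\delta/2$, such that for all large $n$ and all
$b\in\Lambda_n$ some function $f'$ satisfies
$f'\pm\frac\delta2h_{n,b}^\delta\in C$ for both signs.
\item There are $\delta\in\Delta$ and a countable compact set
$C\subset U$ such that for all large $n$ and all $b\in\Lambda_n$ some
function $f'$ satisfies $f'\pm g_{n,b}^\delta\in C$ for both signs.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\psi_n=\frac12(\delta-\rho_n)^+$ and
$f'=\max\{-\psi_n,\min\{f,\psi_n\}\}$. Then $f'\in\LL$, $f'=0$ where
$\rho_n\ge\delta$, and $|f'-f|\le\rho_n/2$. The function
$f'\pm\frac\delta2h_{n,b}^\delta$ equals $f'$ on $\{\rho_n\le\delta\}$
and $\pm\frac\delta2h_{n,b}^\delta$ on $\{\rho_n\ge\delta\}$. It is
therefore bounded by $\delta/2$, and it belongs to $\LL$ by
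Lemma~\ref{lem:glue}. It differs from $f$ by at most $\rho_n$, so it
tends pointwise to $f$ as $n\to\infty$, uniformly in $b$ and the sign.
Let $C$ consist of $f$ and these functions for all large $n$.

(b) Choose $m\in\N$ so that $U$ contains every member of $\LL$ within
uniform distance $5/\sqrt m$ of $f$. Let $\gamma$ be given by \ref{D2}
for $f$ and $r=1/m$, and choose $\delta\in\Delta$ with
$2\delta\le\min\{\gamma,1/\sqrt m\}$. Fix $n$ large enough for \ref{D2},
and fix $b\in\Lambda_n$. The sets
\[
 B_l=\{y\in B:l/m\le f(y)\le(l+1)/m\}\qquad(-m\le l<m)
\]
cover $B$. Let $a_l$ be the norm of the orthogonal projection of $b$
onto the span of $G_n^\delta(B_l)$. Then $g_{n,b}^\delta$ is
$a_l$-Lipschitz on $B_l$. By \ref{D2}, two of these spans are orthogonal
whenever their indices differ by at least two. Treating even and odd $l$
separately gives $\sum_la_l^2\le2$, and hence $\sum_la_l\le2\sqrt m$.

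Round $a_l$ up to $a_l'\in\{0,1/m,\ldots,1\}$. Let
$\varphi:[-1,1]\to\R$ be the continuous function with $\varphi(0)=0$
and slope $1-a_l'$ on $[l/m,(l+1)/m]$. Then
\begin{equation}\label{eq:phi}
 |\varphi(t)-t|\le\frac1m\sum_la_l'\le\frac{2\sqrt m+2}m
 \le\frac4{\sqrt m}.
\end{equation}
Put $f'=\varphi\circ f\in\LL$. On $B_l$, the functions
$f'\pm g_{n,b}^\delta$ have Lipschitz constant at most
$(1-a_l')+a_l\le1$. By Lemma~\ref{lem:glue}, they belong to $\LL$.
Since $|g_{n,b}^\delta|\le2\delta$, estimate \eqref{eq:phi} shows that
they lie in $U$, as does $f'$.

Let $C$ consist of all the functions $f'$ and $f'\pm g_{n,b}^\delta$
obtained as $n$ and $b$ vary. Only finitely many functions $f'$ occur,
because $m$ is fixed. Each $\Lambda_n$ is finite, and
$|g_{n,b}^\delta|\le\rho_n\to0$ pointwise. Hence $C$ is countable and
compact.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tests}}
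We define countable compact sets $F_N\subset\LL$, beginning with
$F_0=\{0\}$. Given $F_N$, list the pairs in $F_N\times\Delta$ as
$(f_j,\delta_j)_{j\ge1}$, each pair appearing infinitely often.
Let $U_j$ be the ball of radius $1/j$ about $f_j$ in $\LL$.
Let $C_j\subset U_j$ be the union of the sets supplied by
Lemma~\ref{lem:perturb}(b) for $f_j$ and, if $|f_j|\le\delta_j/2$, by
Lemma~\ref{lem:perturb}(a) for $f_j$ and $\delta_j$. Put
\[
 F_{N+1}=F_N\cup\bigcup_jC_j.
\]
This set is countable. It is compact because $F_N$ and the $C_j$ are
compact and $C_j$ lies within distance $1/j$ of $F_N$. By construction,
\begin{equation}\label{eq:closure}
 \text{for $f\in F_N$, both parts of Lemma~\ref{lem:perturb} hold with
 $C\subset F_{N+1}\cap U$.}
\end{equation}
Now put
\[
 K=\bigcup_{N\ge1}N^{-1/2}F_N.
\]
It contains $0$, and the functions in its $N$th piece are bounded by
$N^{-1/2}$. Thus $K$ is countable and compact.

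Let $(\mu_i)$ satisfy \eqref{eq:wuc}, and let $n_i\to\infty$.
For $\alpha>0$, say that $f$ \emph{$\alpha$-detects} the index $i$ if
$|\mu_i(f)|>\alpha$. By \eqref{eq:wuc},
\begin{equation}\label{eq:count}
 \text{a function in $F_N$ can $\alpha$-detect only $O(\sqrt N)$
 indices,}
\end{equation}
with a constant independent of $N$ and of the function. Choose
$b_i\in\Lambda_{n_i}$ with
$\norm{\mu_i(D_{n_i})}\le2\ip{\mu_i(D_{n_i})}{b_i}$, and abbreviate
$g_i^\delta=g^\delta_{n_i,b_i}$ and $h_i^\delta=h^\delta_{n_i,b_i}$.
Then
\begin{equation}\label{eq:two-parts}
 \norm{\mu_i(D_{n_i})}
 \le18\bigl(|\mu_i(g_i^\delta)|+|\mu_i(h_i^\delta)|\bigr)
 \qquad(\delta\in\Delta).
\end{equation}

\medskip\noindent
\emph{Step 1. For each $\delta\in\Delta$, $\mu_i(h_i^\delta)\to0$.}
Otherwise there is $\alpha>0$ such that $\frac\delta2h_i^\delta$
$\alpha$-detects $i$ for infinitely many $i$. We show by induction that,
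for every $N$, some $f\in F_N$ with $|f|\le\delta/2$ $\alpha$-detects
$N$ indices. For $N=0$, take $f=0$. Given $f$ and its $N$ indices, let
$U$ be the open set of functions in $\LL$ that $\alpha$-detect all of
them. By \eqref{eq:closure} and part (a), for a new large index $i$ with
$|\mu_i(\frac\delta2h_i^\delta)|>\alpha$ we obtain two functions
$f'\pm\frac\delta2h_i^\delta\in F_{N+1}\cap U$, both bounded by
$\delta/2$. By the triangle inequality, one of them also
$\alpha$-detects $i$. This completes the induction and contradicts
\eqref{eq:count}.

\medskip\noindent
\emph{Step 2. Conclusion.}
Suppose that $\norm{\mu_i(D_{n_i})}>36\alpha>0$ for infinitely many $i$.
By \eqref{eq:two-parts} and Step~1, for every $\delta\in\Delta$ there
are infinitely many $i$ with $|\mu_i(g_i^\delta)|>\alpha$. We repeat the
induction, now without the bound on $|f|$. Suppose that $f\in F_N$
$\alpha$-detects $N$ indices, and define $U$ as before. Take $\delta$
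from \eqref{eq:closure} and part (b), and then a new large index $i$
with $|\mu_i(g_i^\delta)|>\alpha$. One of the functions
$f'\pm g_i^\delta\in F_{N+1}\cap U$ then $\alpha$-detects $N+1$ indices.
This again contradicts \eqref{eq:count}, and Theorem~\ref{thm:tests} is
proved.\qed

\section{The nonlinear shift}\label{sec:shift}

It remains to prove Theorem~\ref{thm:shift}. Fix $0<\eps<1$. For even
$n$, let $H_n$ be the Hilbert tensor product
\[
 H_n=\bigotimes_{k=1}^n\ell_2(\{-k,\ldots,k\}).
\]

\subsection{Fixed directions}
Put $\theta=(1+\eps/2)^{-1}$ and
\begin{equation}\label{eq:norm}
 \norm x_*^2=\sup_{n\ge1}\sum_k\theta^{2|k|}\norm{x_{2^kn}}^2
 \qquad(x\in M),
\end{equation}
where $k$ runs over the integers for which $2^kn\in\N$. Then
$\norm x\le\norm x_*\le L\norm x$, where
$L^2=\sum_{k\in\mathbb Z}\theta^{2|k|}$. Deleting blocks does not
increase this norm, and each sum in \eqref{eq:norm} involves exactly one
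odd index. This proves (i).

A \emph{direction family} is a sequence $\xi$ of unit vectors
$\xi_n\in H_n$ with $\xi_n=1$ for odd $n$. Define $S_\xi:E\to M$ by
\begin{equation}\label{eq:S}
 (S_\xi y)_n=y_n+(\beta_{2n}-\beta_n)\xi_n,\qquad
 \beta_n=\ip{y_n}{\xi_n}.
\end{equation}
Thus $S_\xi$ moves the component along $\xi_{2n}$ to the direction
$\xi_n$ and leaves the perpendicular components in place.

\begin{lemma}\label{lem:fixed}
The operator $S_\xi$ is bijective, and for $x\in M$ and even $n$,
\begin{equation}\label{eq:inverse}
 (S_\xi^{-1}x)_n=x_n-\ip{x_n}{\xi_n}\xi_n
                 +\ip{x_{n/2}}{\xi_{n/2}}\xi_n.
\end{equation}
For $y\in E$ we have $\norm{S_\xi y}\le2\norm y$ and
$\theta\norm y_*\le\norm{S_\xi y}_*\le\theta^{-1}\norm y_*$.
If $\zeta$ is another direction family, then
\begin{equation}\label{eq:compare}
 \norm{S_\xi y-S_\zeta y}\le3\sup_n\rho_n(y)\norm{\xi_n-\zeta_n}.
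\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{eq:inverse} moves the components back, so it gives the
inverse. The identity
\[
 \norm{(S_\xi y)_n}^2=(\norm{y_n}^2-\beta_n^2)+\beta_{2n}^2
\]
gives the first norm estimate. It also shows that, in each sum in
\eqref{eq:norm}, the nonnegative terms $\norm{y_n}^2-\beta_n^2$ keep
their weights, while the weight of each nonzero $\beta_n^2$ is
multiplied by $\theta^2$ or $\theta^{-2}$. This gives the second.
Finally, replace $\xi$ by $\zeta$ in \eqref{eq:S}. Changing the vector
$\xi_n$ costs at most $\rho_n(y)\norm{\xi_n-\zeta_n}$, because
$|\beta_{2n}-\beta_n|\le\rho_n(y)$. Changing $\beta_m$, for $m=n$ and
$m=2n$, costs at most $\rho_m(y)\norm{\xi_m-\zeta_m}$.
\end{proof}

\subsection{Variable directions}
Define a curve $\omega$ in the unit sphere of $\ell_2(\mathbb Z)$ by
\[
 \omega(l+t)=\cos(\pi t/2)\,e_l+\sin(\pi t/2)\,e_{l+1}
 \qquad(l\in\mathbb Z,\ 0\le t\le1).
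\]
It is $2$-Lipschitz, and $\omega(t)$ is supported on the integers at
distance less than one from $t$. Hence $\omega(s)\perp\omega(t)$ if
$|s-t|\ge2$, and $\omega(t)\in\ell_2(\{-k,\ldots,k\})$ if $|t|\le k$.

Choose an orthonormal basis in each even block, and list the resulting
coordinate functionals on $E$ as $q_1,q_2,\ldots$. For
$k=2^{j-1}(2m-1)$, put $p_k=mq_j$. Then $\norm{p_k}\le k$, and every
positive integer multiple of every $q_j$ is one of the $p_k$. Set
\[
 \eta=\frac\eps{24L},\qquad \eta_k=\frac{\eta\,2^{-k}}{6k},\qquad
 \chi_k(r)=\min\{1,\eta_k\log^+(\eta_k/r)\},
\]
with $\chi_k(0)=1$. The function $\chi_k$ is continuous, equals one near
$0$, and vanishes for $r\ge\eta_k$. Since $r\log(s/r)\le s-r$, we have
\begin{equation}\label{eq:chi}
 r\chi_k(r)\le\eta_k,\qquad r|\chi_k(r)-\chi_k(s)|\le\eta_k(s-r)
 \qquad(0\le r\le s).
\end{equation}
For $y\in B$, define a direction family $\xi(y)$ by
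\begin{equation}\label{eq:xi}
 \xi_n(y)=\bigotimes_{k=1}^n\omega\bigl(\chi_k(\rho_n(y))\,p_k(y)\bigr)
 \qquad(n\text{ even}).
\end{equation}
Each $\xi_n$ is continuous and depends on finitely many blocks.

Let $y,z\in B$, and suppose that $r=\rho_n(y)\le s=\rho_n(z)$.
By \eqref{eq:chi},
\[
 \begin{aligned}
 r|\chi_k(r)p_k(y)-\chi_k(s)p_k(z)|
 &\le\eta_k|p_k(y-z)|+\eta_k(s-r)|p_k(z)|\\
 &\le3k\eta_k\norm{y-z}.
 \end{aligned}
\]
Changing the unit factors in \eqref{eq:xi} one at a time, and using
$\sum_k6k\eta_k=\eta$, we obtain
\begin{equation}\label{eq:slow}
 \min\{\rho_n(y),\rho_n(z)\}\,\norm{\xi_n(y)-\xi_n(z)}
 \le\eta\norm{y-z}.
\end{equation}

For $y\in B$ and even $n$, put
\[
 \beta_n(y)=\ip{y_n}{\xi_n(y)},\qquad
 D_n(y)=\bigl(\beta_{2n}(y)-\beta_n(y)\bigr)\xi_n(y).
\]

\begin{lemma}\label{lem:admissible}
The sequence $(D_n)$ is admissible.
\end{lemma}
\begin{proof}
Each $D_n$ depends on finitely many blocks, and $\norm{D_n}\le\rho_n$.
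If $\rho_n(y)\le\rho_n(z)$, then \eqref{eq:slow} gives
\[
 |\beta_n(y)-\beta_n(z)|
 \le\rho_n(y)\norm{\xi_n(y)-\xi_n(z)}+\norm{y_n-z_n}\le2\norm{y-z}.
\]
Thus every $\beta_n$ is $2$-Lipschitz. For the same $y$ and $z$,
\[
 \norm{D_n(y)-D_n(z)}
 \le\rho_n(y)\norm{\xi_n(y)-\xi_n(z)}+4\norm{y-z}\le5\norm{y-z}.
\]
This proves \ref{D1}.

Let $f\in\LL$ and $r>0$. As $f$ is $1$-Lipschitz and depends on finitely
many blocks, there is a finite set $J$ such that
$|f(y)-f(z)|\le\sqrt{|J|}\max_{j\in J}|q_j(y-z)|$ on $B$. Choose a
positive integer $m\ge2\sqrt{|J|}/r$, and let $I$ be the finite set of
indices $k$ with $p_k=mq_j$ for some $j\in J$. If $|f(y)-f(z)|\ge r$,
then $|p_k(y)-p_k(z)|\ge2$ for some $k\in I$. Choose $\gamma>0$ such
that $\chi_k=1$ on $[0,\gamma]$ for all $k\in I$. If in addition
$n\ge\max I$ and $\rho_n(y),\rho_n(z)\le\gamma$, the $k$th factors of
$\xi_n(y)$ and $\xi_n(z)$ are orthogonal. Hence $\xi_n(y)\perp\xi_n(z)$,
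which proves \ref{D2}.
\end{proof}

\subsection{The map \texorpdfstring{$\Phi$}{Phi} and its distance estimates}
Define
\[
 \Phi(0)=0,\qquad \Phi(y)=S_{\xi(\bar y)}y\quad(0\ne y\in E).
\]
Property (iii) is immediate from \eqref{eq:S}. To prove (ii), let
$y,z\in E$ be nonzero. Since $\rho_n$ is homogeneous,
\eqref{eq:normalize} and \eqref{eq:slow} give
\[
 \min\{\rho_n(y),\rho_n(z)\}\,\norm{\xi_n(\bar y)-\xi_n(\bar z)}
 \le2\eta\norm{y-z}.
\]
Put $\zeta_n=\xi_n(\bar y)$ if $\rho_n(y)\ge\rho_n(z)$, and
$\zeta_n=\xi_n(\bar z)$ otherwise. Then, for both $u=y$ and $u=z$ and
for every $n$,
\[
 \rho_n(u)\norm{\xi_n(\bar u)-\zeta_n}\le2\eta\norm{y-z}.
\]
Applying \eqref{eq:compare} at each of the two points yields
\[
 \norm{\Phi(y)-\Phi(z)-S_\zeta(y-z)}_*
 \le12\eta L\norm{y-z}\le\frac\eps2\norm{y-z}_*.
\]
Since $\theta^{-1}=1+\eps/2$ and $\theta\ge1-\eps/2$,
Lemma~\ref{lem:fixed} now gives (ii). If one of the points is zero, (ii)
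follows directly from that lemma. In particular, $\Phi$ is injective.

\subsection{Surjectivity}
Let $0\ne x\in M$. The set
\[
 C=\{y\in E:\norm{y_n}\le\norm{x_n}+\norm{x_{n/2}}
 \text{ for every even }n\}
\]
is convex. Because the blocks are finite-dimensional and the bounds tend
to zero, $C$ is compact, and blockwise convergence in $C$ implies norm
convergence. For $y\in C$, put
\[
 \tilde y=\frac y{\max\{\norm y,\norm x/2\}}\in B,\qquad
 \Gamma(y)=S_{\xi(\tilde y)}^{-1}x.
\]
By \eqref{eq:inverse}, $\Gamma$ maps $C$ continuously into itself.
Theorem~\ref{thm:Schauder} gives $y\in C$ with $x=S_{\xi(\tilde y)}y$.
Then $\norm x\le2\norm y$, so $\tilde y=\bar y$ and $\Phi(y)=x$.
This completes the proof of Theorem~\ref{thm:shift}, and with it the
proof of Theorem~\ref{thm:main}.\qed

\section*{AI disclosure}
This paper was written by an AI system. It has not been refereed or
formally verified. The formalization reported in \cite{Tanaka} concerns
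the proof given there.

\end{document}
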